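\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}

\begin{document}

\title{On $k$-noncrossing and $k$-nonnesting partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A18; Secondary 05A05, 05A19}
\keywords{Set partitions, Pattern-avoidance, Ferrers shapes, Stack polyominoes}

\begin{abstract}
A set partition is \emph{$k$-noncrossing} if its canonical sequence avoids
$12\dotsb k12\dotsb k$, and \emph{$k$-nonnesting} if it avoids
$12\dotsb kk\dotsb 21$. Jel\'\i nek and Mansour showed that these two classes
are equinumerous, even when the minimum and the size of every block are
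prescribed. Their proof rests on the RSK correspondence and Greene's theorem.

We give a short self-contained proof that uses no tableaux. The cells of a
diagram are removed one at a time, and each removal is handled by a single
move, which replaces a chain of $r$ points by a chain of $r+1$ points. The
argument applies to stack polyominoes as well as to Ferrers shapes, so it also
yields both extensions of the theorem to longer patterns given by Jel\'\i nek
and Mansour.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_1,\dotsc,B_m$ be the blocks of a partition of $[n]=\{1,\dotsc,n\}$,
numbered by increasing minima. The \emph{canonical sequence} of the partition
is the word $\pi=\pi_1\dotsb\pi_n$ in which $\pi_x$ is the number of the block
containing~$x$. For example, the blocks $\{1,3\}$, $\{2,5,6\}$, $\{4\}$ give
the word $121322$. We make no distinction between a partition and its word. An
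\emph{occurrence} of a pattern $\sigma$ in $\pi$ is a subsequence of $\pi$
order-isomorphic to $\sigma$, and $\pi$ \emph{avoids} $\sigma$ if there is
none. We write $\sigma\sim\sigma'$ if, for every $n$, the two patterns are
avoided by equally many partitions of~$[n]$.

This kind of avoidance goes back to Sagan~\cite{Sag}. Jel\'\i nek and
Mansour~\cite{JM} call a partition \emph{$k$-noncrossing} if it avoids
$12\dotsb k12\dotsb k$ and \emph{$k$-nonnesting} if it avoids
$12\dotsb kk\dotsb21$. Our subject is their theorem on these two classes, in
its refined form.

\begin{theorem}[\cite{JM}]\label{thm-main}
For all $n,k\ge1$, the $k$-noncrossing partitions of $[n]$ can be mapped
bijectively onto the $k$-nonnesting partitions of $[n]$ without changing the
number of blocks, or the minimum or the size of any block.
\end{theorem}

The theorem translates easily into a statement about fillings of Ferrers
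shapes, and all the difficulty lies in that statement. In~\cite{JM} it is
taken from Krattenthaler~\cite{Kra}, who extended the work of Chen et
al.~\cite{Chen} by means of growth diagrams for variants of the RSK
correspondence and the matching variants of Greene's theorem. The version for
stack polyominoes is taken from Rubey~\cite{Rub}, who also needs jeu de
taquin. A recent treatment by growth diagrams is due to Dobner~\cite{Dob}.

Other routes are known. Backelin, West and Xin~\cite{BWX} treat fillings with
one point in each row and column, and de Mier~\cite{dM} extends their method
to arbitrary row and column sums. They pass through a sequence of intermediate
patterns, and for each of them they iterate a transformation until no
occurrence is left. Poznanovi\'c and Yan~\cite{PY} exchange adjacent rows
within the larger class of almost-moon polyominoes. Khoroshkin~\cite{Kho}
deduces the theorem of~\cite{BWX} from two Gr\"obner degenerations of a ladder
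determinantal variety.

The proof given here needs no tableaux, no intermediate patterns and no
algebra, and it quotes no result. We show that increasing and decreasing
chains obey the same recurrence when a corner cell is removed. For one kind of
chain, the recurrence amounts to putting a point in the corner. For the other,
it amounts to shifting one chain, once.

Several of the ideas have precedents. Shifting the points of an extremal chain
is the basic step of~\cite{BWX}, which is the closest relative of our move;
see also Bloom and Saracino~\cite{BS}, and compare the passage between chains
of lengths $r$ and $r+1$ in~\cite[Lemma~2.9]{BERT}. Sorting points by the
longest chain that ends in them is due to Schensted~\cite{Sch}. Recording a
chain length for each rectangle comes from~\cite{Kra,Rub}, and proceeding one
corner at a time is familiar from growth diagrams and from~\cite{KMY}. The
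reductions from partitions to fillings are those of~\cite{JM}, and we prove
them again. What we contribute is Lemma~\ref{lem-key}, its proof by zigzags,
and the observation that it suffices.

Section~\ref{sec-basic} reduces Theorem~\ref{thm-main} to a theorem on
fillings. Section~\ref{sec-chains} proves that theorem and then treats the
longer patterns.

\section{Basic facts and previous results}\label{sec-basic}

\subsection{Fillings of diagrams}

The \emph{cell} $(x,y)\in\mathbb Z^2$ lies in column $x$ and row $y$, with
rows numbered upwards. A \emph{diagram} is a finite set of cells. A
\emph{filling} of a diagram is a finite multiset of its cells, whose members
we call \emph{points}. The \emph{margins} of a filling are the numbers of its
points in the individual rows and columns.

A \emph{rectangle} is a diagram $J\times[h]$, where $J$ is an interval of
integers and $h\ge0$. We allow $J$ to be empty, and we regard $J$ and $h$ as
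part of the data. A \emph{stack polyomino} is a diagram
$\bigcup_{y=1}^m J_y\times\{y\}$, where $J_1\supseteq\dotsb\supseteq J_m$ are
intervals.

Write $(x,y)\prec(x',y')$ if $x<x'$ and $y<y'$. An \emph{increasing chain} of
length $k$ consists of points $w_1\prec\dotsb\prec w_k$. In a \emph{decreasing
chain}, each point is strictly to the right of and strictly below the previous
one. For a given filling, $\inc(R)$ and $\dec(R)$ denote the greatest lengths
of an increasing and of a decreasing chain inside the rectangle~$R$.

The following known result~\cite{Kra,dM,Rub} is proved from scratch in
Section~\ref{sec-chains}.

\begin{theorem}\label{thm-fill}
Let $\Pi$ be a stack polyomino and let $k\ge1$. Among the fillings of $\Pi$
with given margins, those with $\inc(R)<k$ for all rectangles $R\subseteq\Pi$
are as numerous as those with $\dec(R)<k$ for all rectangles $R\subseteq\Pi$.
\end{theorem}

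\subsection{Non-crossing and non-nesting partitions}

\begin{proof}[Proof of Theorem~\ref{thm-main} from Theorem~\ref{thm-fill}]
Fix the minima $f_1<\dotsb<f_m$ and the sizes $b_1,\dotsc,b_m$ of the blocks,
and let
\[
\Pi=\{(x,y);\ y\in[m],\ f_y<x\le n\}.
\]
Represent a partition $\pi$ by the points $(x,\pi_x)$ with
$x\notin\{f_1,\dotsc,f_m\}$. This identifies our partitions with the fillings
of $\Pi$ that have $b_y-1$ points in row $y$, no point in the columns
$f_1,\dotsc,f_m$, and one point in every other column of $[n]$.

Let $S$ be $12\dotsb k$ or $k\dotsb21$. Take an occurrence of $12\dotsb kS$
with largest symbol $a$ and last $k$ positions $j_1<\dotsb<j_k$. These
positions are not minima, and $j_1>f_a$. They therefore give a chain of length
$k$, increasing or decreasing according to $S$, in the rectangle
$[j_1,j_k]\times[a]\subseteq\Pi$. Conversely, such a chain in a rectangle of
$\Pi$ is preceded by the first occurrences of all its symbols, and together
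they form an occurrence of $12\dotsb kS$. By Theorem~\ref{thm-fill}, the two
classes have equally many members with the prescribed minima and sizes.
\end{proof}

\section{Increasing and decreasing chains}\label{sec-chains}

\subsection{Removing a corner}

\begin{definition}
A \emph{sweep} is a sequence of rectangles $R_0,\dotsc,R_N$ in which $R_0$ has
no columns, $R_N$ has no rows, and each rectangle arises from the previous one
either by attaching a column on the left or on the right, or by erasing the
top row.
\end{definition}

\begin{proposition}\label{pro-sweep}
Let a diagram $D$ contain all the rectangles of a sweep $R_0,\dotsc,R_N$. On
the fillings of $D$ with given margins, the vectors $(\inc(R_j))_{j=0}^N$ and
$(\dec(R_j))_{j=0}^N$ have the same distribution.
\end{proposition}

This implies Theorem~\ref{thm-fill}. Indeed, start with all $m$ rows of $\Pi$
and no columns, attach the columns of $J_m$, erase row $m$, attach the
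remaining columns of $J_{m-1}$, erase row $m-1$, and so on. The rectangles of
this sweep lie in $\Pi$, and every rectangle in $\Pi$ is contained in one of
them.

Call $t$ a \emph{peak} of a sweep if $R_t$ arises from $R_{t-1}$ by attaching
a column $x^*$, and $R_{t+1}$ arises from $R_t$ by erasing a row $y^*$. Let
$R^\circ$ be $R_t$ without this column and this row. Let $\ell$ stand for
either $\inc$ or $\dec$. We say that a filling is
\begin{itemize}
\item \emph{$\ell$-flat} if $\ell(R_{t-1})=\ell(R^\circ)=\ell(R_{t+1})$,
\item \emph{$\ell$-critical} if $\ell(R_t)>\max\{\ell(R_{t-1}),\ell(R_{t+1})\}$.
\end{itemize}

\begin{lemma}\label{lem-key}
Let $t$ be a peak and let $\ell\in\{\inc,\dec\}$. There is a bijection from
the $\ell$-flat fillings of $D$ onto the $\ell$-critical fillings of $D$ that
raises the margins of column $x^*$ and row $y^*$ by one, preserves all other
margins, and preserves $\ell(R_j)$ for every $j\ne t$.
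\end{lemma}

We first show how the lemma is used.

\begin{proof}[Proof of Proposition~\ref{pro-sweep}]
We use induction on $\sum_j|R_j|$, for all margins simultaneously. If the sum
is zero, both vectors vanish. Otherwise, take a rectangle $R_t$ with the most
cells. Then $t$ is a peak, and replacing $R_t$ by $R^\circ$ gives a smaller
sweep.

Fix the margins and numbers $a_j$ for $j\ne t$. Let $\mathcal F_\ell$ be the
set of fillings with these margins and with $\ell(R_j)=a_j$ for all $j\ne t$.
By induction, $|\mathcal F_\ell|$ does not depend on $\ell$. By
Lemma~\ref{lem-key}, the $\ell$-critical members of $\mathcal F_\ell$ are as
numerous as the $\ell$-flat fillings with the same values $a_j$ and with the
margins of $x^*$ and $y^*$ lowered by one. Flatness is a condition on the
values of $\ell$ along the smaller sweep, so by induction this number does not
depend on $\ell$ either.

A chain has at most one point in column $x^*$. Hence $\ell(R_t)$ equals
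$\max\{a_{t-1},a_{t+1}\}+1$ on the critical members of $\mathcal F_\ell$, and
$\max\{a_{t-1},a_{t+1}\}$ on the others. The proposition follows.
\end{proof}

\subsection{Tools of the proof}

In this subsection $R=R_t$ has left column $x^*$ and top row $y^*$, and all
points lie in $R$. Chains are increasing, and the words flat and critical
refer to $\inc$. We write $x(w)$ and $y(w)$ for the coordinates of a point~$w$.

An \emph{antichain} is a multiset of points no two of which are comparable
under~$\prec$. We always list an antichain so that $x$ weakly increases and
$y$ weakly decreases.

\begin{definition}
A \emph{zigzag} is a sequence $U_0,V_1,U_1,\dotsc,V_r,U_r$ of nonempty
antichains, where $r\ge0$, with the following properties:
\begin{itemize}
\item The last points $q_s=(x_s,y_s)$ of the antichains $U_s$ form a chain
$Q=(q_0\prec\dotsb\prec q_r)$ with $x_0=x^*$ and $y_r=y^*$.
\item The first point of $V_s$ is $p_s=(x_s,y_{s-1})$.
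\end{itemize}
Let $P$ be the chain $p_1\prec\dotsb\prec p_r$, and let $Z$ be the multiset
sum of all the terms of the zigzag. We define the fillings $Z^-=Z-Q$ and
$Z^+=Z-P$.
\end{definition}

Thus $Z^+$ is obtained from $Z^-$ by replacing $P$ with $Q$; see
Figure~\ref{fig-zigzag}. This raises the margins of $x^*$ and $y^*$ by one and
preserves the others.

\begin{figure}[ht]
\[
Z^-=\begin{array}{|cccccc|}\hline
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&u&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&p_2&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&v'\\
\cdot&\cdot&p_1&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&v&\cdot&\cdot\\ \hline
\end{array}
\qquad
Z^+=\begin{array}{|cccccc|}\hline
\cdot&\cdot&\cdot&\cdot&q_2&\cdot\\
\cdot&u&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&q_1&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&v'\\
q_0&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&v&\cdot&\cdot\\ \hline
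\end{array}
\]
\caption{The two fillings of the zigzag $U_0=(q_0)$, $V_1=(p_1,v)$,
$U_1=(u,q_1)$, $V_2=(p_2,v')$, $U_2=(q_2)$.}\label{fig-zigzag}
\end{figure}

\begin{lemma}\label{lem-zigzag}
The rule $Z^-\mapsto Z^+$ is a well-defined bijection from the flat fillings
of $R$ onto the critical fillings of~$R$.
\end{lemma}

\begin{proof}
The sum of two adjacent terms of a zigzag is an antichain. A chain in $Z$
therefore takes its points from distinct, pairwise nonadjacent terms.
Moreover, $U_0$ lies in the left column and $U_r$ lies in the top row. This
gives two facts.
\begin{itemize}
\item[(a)] A chain in $Z$ has length at most $r+1$. If its length is $r+1$, it
has one point in each $U_s$, so it meets the left column and the top row.
\item[(b)] A chain of length $r$ in $Z$ that lies in $R^\circ$ has one point
in each $V_s$.
\end{itemize}
Since $Z^+$ contains $Q$, and $Z^-$ contains $P\subseteq R^\circ$, fact (a)
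shows that $Z^+$ is critical and $Z^-$ is flat.

By (a), $Q$ is the unique longest chain of $Z^+$ that minimizes the sum of
$y-x$ over its points. By (b), $P$ is the unique longest chain of $Z^-$ inside
$R^\circ$ that maximizes this sum. As $P$ and $Q$ determine each other, so do
$Z^-$ and $Z^+$. It remains to find a zigzag for every critical filling and
for every flat filling.

\textbf{Critical fillings.} Let $A$ be critical, with $\inc(R)=r+1$. Split $A$
into antichains $L_0,\dotsc,L_r$, putting $w$ into $L_s$ if the longest chain
ending in $w$ has length $s+1$. Let $q_r$ be the last point of $L_r$. For
$s=r-1,\dotsc,0$, let $q_s$ be the last point of $L_s$ with
$q_s\prec q_{s+1}$. Write $q_s=(x_s,y_s)$. Since $A$ is critical, $x_0=x^*$
and $y_r=y^*$.

Let $U_s$ be the part of $L_s$ up to and including $q_s$. For $s<r$, let
$V_{s+1}$ consist of a new point $p_{s+1}=(x_{s+1},y_s)$ followed by the rest
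of $L_s$. A point $w$ of this rest has $y(w)\le y_s$ and $w\not\prec q_{s+1}$,
so $x(w)\ge x_{s+1}$. Hence we have a zigzag, and $Z^+=A$.

\textbf{Flat fillings.} Let $A$ be flat, with $\inc(R^\circ)=r$. Split the
points below the top row into antichains $L_1,\dotsc,L_r$, putting $w$ into
$L_s$ if the longest chain that starts in $w$ and stays below the top row has
length $r+1-s$. If $r\ge1$, let $p_1$ be the first point of $L_1$ outside the
left column; it exists because $\inc(R^\circ)=r$. For $s=2,\dotsc,r$, let
$p_s$ be the first point of $L_s$ with $p_{s-1}\prec p_s$. Write
$p_s=(x_s,y_{s-1})$, $x_0=x^*$ and $y_r=y^*$.

Let $V_s$ be the part of $L_s$ from $p_s$ on. Let $U_{s-1}$ consist of the
rest of $L_s$ followed by a new point $q_{s-1}=(x_{s-1},y_{s-1})$. A point $w$
of this rest has $y(w)\ge y_{s-1}$, so $x(w)\le x_{s-1}$ by the choice of
$p_s$. Finally, let $U_r$ consist of the points of the top row followed by a
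new point $q_r=(x_r,y_r)$. A point $w$ of the top row has $x(w)\le x_r$, since
otherwise $p_1,\dotsc,p_r,w$ would be a chain of length $r+1$ missing the left
column. Hence we have a zigzag, and $Z^-=A$.
\end{proof}

\begin{lemma}\label{lem-strip}
Let $C$ be a nonempty chain in one of the fillings $Z^-$, $Z^+$. If $C$ misses
the left column, then the other filling has a chain of the same length within
the interval of columns spanned by $C$. If $C$ misses the top row, then the
other filling has a chain of the same length within the interval of rows
spanned by~$C$.
\end{lemma}

\begin{proof}
The reflection $(x,y)\mapsto(-y,-x)$ exchanges the left column with the top
row, and it turns a zigzag, read backwards, into a zigzag. So it is enough to
prove the first claim. We need the following observation.
\begin{itemize}
\item[(c)] If $u\in U_s$ and $v\in V_h$ are comparable, then $u$ is comparable
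with $q_h$, and, provided $s\ge1$, $v$ is comparable with $p_s$.
\end{itemize}
Indeed, if $u\prec v$, then $y_s\le y(u)<y(v)\le y_{h-1}$. Thus $s<h$ and
$x(u)\le x_s<x_h\le x(v)$, which gives $u\prec q_h$ and $p_s\prec v$. If
$v\prec u$, then $x_h\le x(v)<x(u)\le x_s$. Thus $h<s$ and
$y(v)<y_h\le y_{s-1}<y(u)$, which gives $q_h\prec u$ and $v\prec p_s$.

Let $C$ be a chain in $Z^-$. If it uses no cell of $P$, it is also a chain in
$Z^+$. Otherwise, let $p_i$ be the first such cell. In the part of $C$ from
$p_i$ on, replace every point $v$ that belongs to a term $V_h$ by $q_h$. Here
$y_{i-1}\le y(v)\le y_{h-1}$, so $h\ge i$ and $x_i\le x_h\le x(v)$. The new
points thus stay within the columns spanned by $C$, and they lie strictly
above and to the right of the points of $C$ before $p_i$. They are distinct
points of $Q$, and by (c) they are comparable with the other retained points.
We obtain the required chain in $Z^+$.

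Now let $C$ be a chain in $Z^+$. If it uses no cell of $Q$, it is also a chain
in $Z^-$. Otherwise, let $q_i$ be the last such cell. In the part of $C$ up to
and including $q_i$, replace every point $u$ that belongs to a term $U_s$ by
$p_s$. Here $y_s\le y(u)\le y_i$, so $s\le i$ and $x_0<x(u)\le x_s\le x_i$; in
particular, $s\ge1$. The new points stay within the columns spanned by $C$,
and they lie strictly below and to the left of the points of $C$ after $q_i$.
As before, (c) shows that we obtain the required chain in $Z^-$.
\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
Reflection in a vertical line exchanges $\inc$ and $\dec$, so we may assume
that $x^*$ is the left column of $R=R_t$.

\textbf{The case $\ell=\dec$.} A decreasing chain in $R$ that meets both the
left column and the top row starts in the corner $(x^*,y^*)$ and continues in
$R^\circ$. Hence a filling is critical if and only if it is flat and has a
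point in this corner. The corner belongs to no $R_j$ with $j\ne t$, so adding
one point to it is the required bijection.

\textbf{The case $\ell=\inc$.} Apply the bijection of Lemma~\ref{lem-zigzag}
inside $R$, and keep all the other points. The margins change as required. Let
$j\ne t$, and let $C$ be an increasing chain in $R_j$, in either the old or
the new filling. We must find an equally long one in $R_j$ in the other
filling, and we may assume that $C$ meets $R$.

If $j<t$, then every column of $R_j$ is a column of $R$ other than $x^*$, and
$R_j$ has all the rows of $R$. The points of $C\setminus R$ lie above $R$ and
to the right of $C\cap R$. We replace $C\cap R$ using the first claim of
Lemma~\ref{lem-strip}.

If $j>t$, then every row of $R_j$ is a row of $R$ other than $y^*$, and $R_j$
has all the columns of $R$. Each point of $C\setminus R$ lies either to the
left of $R$ and below $C\cap R$, or to the right of $R$ and above $C\cap R$.
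We replace $C\cap R$ using the second claim.

In both cases the result is an increasing chain in $R_j$ of the same length.
\end{proof}

This completes the proofs of Theorems~\ref{thm-fill} and~\ref{thm-main}.

\subsection{Consequences}

Theorem~\ref{thm-fill} also gives the two extensions of Theorem~\ref{thm-main}
found in~\cite{JM}. The deduction is the coloring argument of~\cite{BW,BWX},
as adapted to partitions in~\cite{JM}. Let $\tau+k$ be the word $\tau$ with
all its symbols increased by~$k$.

\begin{corollary}
For every $k\ge1$ and every partition $\tau$,
\begin{align*}
12\dotsb k\,(\tau+k)\,12\dotsb k&\sim 12\dotsb k\,(\tau+k)\,k\dotsb21,\\
12\dotsb k\,12\dotsb k\,(\tau+k)&\sim 12\dotsb k\,k\dotsb21\,(\tau+k).
\end{align*}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-main}, we may assume that $\tau$ is nonempty. View a
partition $\pi$ of $[n]$ with block minima $f_1<\dotsb<f_m$ as the set of
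points $(x,\pi_x)$. A \emph{witness} for a cell is an occurrence of $\tau$
lying strictly above it, and strictly to its left (for the first equivalence)
or strictly to its right (for the second). The cells $(x,y)$ with
$f_y<x\le n$ that have a witness form a stack polyomino $\Gamma=\Gamma(\pi)$.
A rectangle $[j_1,j_k]\times[a]$ lies in $\Gamma$ exactly when its two top
corners do. So, as in Section~\ref{sec-basic}, $\pi$ contains the left-hand
pattern if and only if it has an increasing chain of length $k$ in a rectangle
of $\Gamma$. The same holds for the right-hand pattern and decreasing chains.

Replace the points of $\pi$ in $\Gamma$ by any filling of $\Gamma$ with the
same margins. The result is a partition $\pi'$ with the same minima, and we
claim that $\Gamma(\pi')=\Gamma$. If a witness for a cell $c$, in $\pi$ or in
$\pi'$, has a point in $\Gamma$, then a witness for that point in $\pi$ is
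also a witness for $c$. Since $\pi$ and $\pi'$ agree outside $\Gamma$, this
shows that $\Gamma(\pi')\subseteq\Gamma$. It also shows that, for
$c\in\Gamma$, a witness in $\pi$ whose lowest point is as high as possible has
no point in $\Gamma$. This witness survives in $\pi'$, which proves the claim.

The partitions of $[n]$ thus fall into classes, each identified with the
fillings of a stack polyomino with given margins. Apply
Theorem~\ref{thm-fill} to each class.
\end{proof}

\section{Concluding remarks}

The proof of Proposition~\ref{pro-sweep} counts the noncritical fillings by
subtraction. The usual method for complements turns this into an explicit
map. Let $\Phi$ be the bijection already built for the smaller sweep, and let
$\alpha$ and $\beta$ be the bijections of Lemma~\ref{lem-key} for $\inc$ and
$\dec$. On the $\inc$-critical fillings, use $\Psi=\beta\Phi\alpha^{-1}$. On
any other filling, apply $\Phi$, and then apply $\Phi\Psi^{-1}$ for as long as
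the result is $\dec$-critical.

Our argument follows one kind of chain at a time, which is all that
Theorem~\ref{thm-main} requires. It does not address the joint distribution of
the longest increasing and the longest decreasing chain. For fillings with at
most one point in each row and column, that distribution is known to be
symmetric by the tableau methods of~\cite{Chen,Kra}.

\end{document}
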